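\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\bG}{\mathbf G}
\newcommand{\Gh}{\widehat\Gamma}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\zz}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\RHom}{RHom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title[Congruence subgroups below the rank]{The Cohomology of Congruence Subgroups of $G(\mathbb F_q[t])$ Below the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In \cite{kn1}, Knudson studied the kernel $K$ of $SL_n(F[t])\to SL_n(F)$. He computed $H^1(SL_n(F[t]),V)$ for rational representations $V$ in characteristic zero and predicted a counterpart in characteristic $p$. He also conjectured that $H_1(K)=\mathfrak{sl}_n(F)$ when $F$ is finite and $n\ge3$, and proved this in \cite{kn2}. Since $\mathfrak{sl}_n(F)$ is the abelianization of the $t$-adic completion of $K$, the conjecture says that $K$ and its completion have the same first homology. Here we show that they have the same homology in every degree below the rank, for every Chevalley group, once the finite field $F$ is large.

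Let $G$ be a simple, simply connected Chevalley group of rank $r$. Let $F$ be the field with $q=p^f$ elements, and let $K^m$ be the kernel of $G(F[t])\to G(F[t]/t^m)$.

\medskip
\noindent{\bf Theorem.} ({\em cf.} Theorem \ref{main}) {\em Suppose $q\ge q_0$, where $q_0$ depends only on the root system of $G$. Let $H$ be a subgroup of $G(F[t])$ containing some $K^m$, let $\widehat H$ be its closure in $G(F[[t]])$, and let $M$ be a finite discrete $\widehat H$-module of $p$-power order. Then
$$H^i(\widehat H,M)\longrightarrow H^i(H,M)$$
is bijective for $i<r$ and injective for $i=r$.}
\medskip

This is a congruence subgroup property in higher degrees: every class in $H^i(K^m,\Fp)$ with $0<i<r$ dies on a deeper congruence subgroup. The range is sharp, because $H^r(K^1,\Fp)$ is infinite by a theorem of Wortman \cite{wortman}, while the corresponding continuous cohomology group turns out to be finite.

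We also express twisted cohomology in the defining characteristic as algebraic group cohomology. Let $\bG$ be the group scheme $G[[t]]$ over $\overline{\mathbb F}_p$.

\medskip
\noindent{\bf Theorem.} ({\em cf.} Corollary \ref{twisted}) {\em Let $V$ be a finite dimensional rational $\bG$-module, for instance a $G$-module. If $q$ is large in terms of the root system and the weights of $V$, then
$$H^i(G(F[t]),V)\cong H^i(\bG,V^{(f)}),\qquad i<r,$$
where $V^{(f)}$ is the $f$th Frobenius twist.}
\medskip

In degree one, the first theorem follows from the classical congruence subgroup theorem \cite{rag}. Capdeboscq, Lubotzky and R\'emy \cite{clr} used that theorem to find presentations of the pro-$p$ Sylow subgroup of $G(F[[t]])$. In higher degrees, discrete and continuous cohomology have been compared for $SL_n$ over number rings when $n$ is large relative to the degree \cite{ce,cal,rw}. Those arguments rest on homological stability and algebraic $K$-theory. Ours use neither, which is why they reach the rank and cover the exceptional types. We do not treat small fields, or levels other than powers of $t$. The constant $q_0$ is effective, but we have not tried to make it small.

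The proof has two parts. The first splits the cohomology of a Sylow-type subgroup into summands indexed by subdiagrams of the affine Dynkin diagram (Section \ref{supports}). Only the summand of the whole diagram can distinguish the group from its completion. In Sections \ref{sl2} and \ref{lowest} we show that a lowest class in this summand, for the completion, must come from $G(F[[t]])$. The argument uses Quillen's method of counting $p$-adic digits \cite{quillen}. In Section \ref{building} we treat the discrete group, using Abramenko's filtration of the building \cite{abr}.

The second part compares $G(F[[t]])$ with $\bG$, and so rules out such a class. Section \ref{rational} shows that $\bG$ is acyclic, by an argument modelled on Teleman's \cite{teleman}. Sections \ref{frobenius} and \ref{truncation} prove an analogue for $\bG$ of the generic cohomology theorem of \cite{cpsk}. The idea of applying Lang's theorem and then truncating by weights comes from Bendel, Nakano and Pillen \cite{bnp}. Section \ref{conclusion} combines the two parts.

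\medskip
\noindent{\em Notation.} We write $k=\overline{\mathbb F}_p$, and omitted coefficients are $k$. Cohomology is continuous for profinite groups and rational for group schemes. We fix a split maximal torus $T$ and opposite Borel subgroups $TU$, $TU^-$ of $G$, with highest root $\theta$. The affine simple roots are $\alpha_s$ for $s\in I=\{0,\dots,r\}$, where $\alpha_0=\delta-\theta$. We put
$$\Gh=\{g\in G(F[[t]]):g(0)\in U(F)\},\qquad \Gamma=\Gh\cap G(F[t]).$$
The group $G(F[t])$ is dense in $G(F[[t]])$, since $G(F[t]/t^m)$ is generated by root elements. Unless we say otherwise, ``$q$ is large'' means that $q$ exceeds a bound depending only on the root system.

\section{Supports}\label{supports}

The group $\Gh$ consists of the $F$-points of a pro-unipotent group scheme. The big cell identifies this scheme with an affine space having a coordinate $x_\beta$ for each positive affine root $\beta$, where each $n\delta$ is counted $r$ times. The adjoint torus and the substitutions $t\mapsto at$ together form a torus with character group $\bigoplus_{s\in I}\zz\alpha_s$. This torus acts by automorphisms, and $x_\beta$ is homogeneous of degree $\beta$. All degrees are nonnegative combinations of the $\alpha_s$, so the action extends to an action of the multiplicative monoid $\mathbb A^I$ by endomorphisms.

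For $J\subseteq I$, let $e_J$ be the endomorphism given by the indicator function of $J$. Then $e_Je_{J'}=e_{J\cap J'}$. If $J\ne I$, the roots supported in $J$ form a finite root system $\Phi_J$, and the image of $e_J$ is the finite $p$-group $U_J$ generated by the root subgroups of $\Phi_J^+$. Since $U_J\subset\Gamma$, the $e_J$ also act on $\Gamma$.

Let $H$ be $\Gamma$, $\Gh$ or one of the $U_A$. The commuting idempotents $e_{I-s}$ give a decomposition
\begin{equation}\label{decomp}
H^\bullet(H)=\bigoplus_{J\subseteq I}H^\bullet(H)_J,
\end{equation}
where $e_{I-s}$ acts on $H^\bullet(H)_J$ by $0$ for $s\in J$ and by $1$ for $s\notin J$. Homology and the bar complex decompose in the same way. For $H=U_A$, only subsets of $A$ occur. If $J\neq I$ and $U_J\subseteq H$, then $e_J$ is a retraction of $H$ onto $U_J$, so restriction gives an isomorphism
\begin{equation}\label{retract}
H^\bullet(H)_J\cong H^\bullet(U_J)_J.
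\end{equation}
Thus $\Gamma$ and $\Gh$ can differ only in the summand $J=I$.

Put $U_I=\Gamma$. For $A\subseteq I$, let $C_A$ be the total complex of the cube $J\mapsto k[U_A/U_J]$, $J\subseteq A$, with the $J$th term in homological degree $|A|-|J|$.

\begin{lemma}\label{cube}
We have $H_\bullet(U_A,C_A)\cong H_\bullet(U_A)_A$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, the left side is the homology of the total complex of the cube of bar complexes of the $U_J$. This cube splits according to \eqref{decomp}. The summand indexed by $J'$ is constant on the $J$ containing $J'$ and zero elsewhere. Its total complex is therefore acyclic unless $J'=A$.
\end{proof}

\section{Representations of $SL_2(F)$}\label{sl2}

The simple $k[SL_2(F)]$-modules are the $L(m)$ with $0\le m\le q-1$. If $m=\sum m_ap^a$ in base $p$, then $L(m)=\bigotimes L(m_a)^{(a)}$, with twists read modulo $f$. The upper unipotent subgroup fixes a unique line in $L(m)$, and $\operatorname{diag}(x,x^{-1})$ acts on it by $x^m$. Let $d(m)=\sum m_a$. For a module $M$, let $d(M)$ be the largest $d(m)$ such that $L(m)$ is a composition factor of $M$. This number is unchanged by duals and Frobenius twists.

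\begin{lemma}\label{digits}
{\em (a)} We have $d(M\otimes N)\le d(M)+d(N)$.

{\em (b)} If a nonempty sum of powers of $p$ is divisible by $q-1$, then it has at least $f(p-1)\ge\log_2q$ terms.
\end{lemma}

\begin{proof}
(a) Each $L(m)$ is a composition factor of a tensor product of $d(m)$ twists of $L(1)$. So it suffices to prove $d(L(m)\otimes L(1)^{(a)})\le d(m)+1$, which we do by induction on $d(m)$. If $m_a<p-1$, the composition factors are among the $L(m\pm p^a)$, and the claim is clear. If $m_a=p-1$, use that $L(p-1)\otimes L(1)$ has composition factors $L(p-2)$ and $L(1)^{(1)}$. The factors of our module are then $L(m-p^a)$ and those of $L(m-(p-1)p^a)\otimes L(1)^{(a+1)}$, to which induction applies.

(b) Read exponents modulo $f$, and repeatedly replace $p$ copies of $p^a$ by $p^{a+1}$. This lowers the number of terms and ends at the base $p$ expansion of $q-1$.
\end{proof}

For the rest of this section and the next, $A$ is a nonempty subset of $I$. We put $H=U_A$ if $A\ne I$, and $H=\Gh$ if $A=I$. For $s\in A$, let $H^s$ be the kernel of $e_{\{s\}}$ on $H$, so that $H=U_{\{s\}}\ltimes H^s$. The root $\alpha_s$ gives a homomorphism $SL_2(F)\to G(F[t,t^{-1}])$ whose image normalizes $H^s$. This action on $H^s$ commutes with the subtorus $\ker\alpha_s$, and hence with $e_{I-s'}$ for every $s'\ne s$.

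\begin{lemma}\label{small}
{\em (a)} As a module for this $SL_2(F)$, we have $d(H^i(H^s))\le 3i$.

{\em (b)} If $A\ne I$ and $i>0$, every character of $T(F)$ in $H^i(U_A)$ has the form $-\sum_jp^{a_j}\beta_j$, a nonempty sum of at most $i$ terms with $\beta_j\in\Phi_A^+$.
\end{lemma}

\begin{proof}
Let $E$ be an elementary abelian $p$-group and $i>0$. Then $H^i(E)$ is naturally a subquotient of a sum of modules $\operatorname{Hom}(E,k)^{\otimes j}$ with $1\le j\le i$.

For (a), grade the coordinates $x_\beta$ on $H^s$ by the sum of the coefficients in $\beta$ of the simple roots other than $\alpha_s$. The vanishing of all coordinates of degree less than $n$ defines a central series stable under $SL_2(F)$. By homogeneity, each quotient $E$ is the group of $F$-points of a rational $SL_2$-module. Its weights are among the $\langle\beta,\alpha_s^\vee\rangle$, so they lie in $[-3,3]$. Now $\operatorname{Hom}(E,k)$ is the sum of the Frobenius twists of the dual module, so $d(\operatorname{Hom}(E,k))\le3$. Lemma \ref{digits}(a) and the Hochschild--Serre spectral sequences give the bound for each finite quotient in the series, and hence for $H^s$.

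For (b), argue in the same way with the filtration of $U_A$ by height.
\end{proof}

\section{The Lowest Class}\label{lowest}

\begin{prop}\label{dominance}
Suppose that $q$ is large.

{\em (a)} If $A\ne I$, then $H^i(U_A)_A=0$ for $i<|A|$.

{\em (b)} If $H^i(G(F[[t]]))=0$ for $0<i\le r$, then $H^i(\Gh)_I=0$ for $i\le r$.
\end{prop}

\begin{proof}
We treat both statements by induction on $|A|$, with $A=I$ in (b). The case $A=\emptyset$ is vacuous. Let $i$ be the least degree with $H^i(H)_A\ne0$, and suppose that $i<|A|$. Then $0<i\le r$. Choose a nonzero $v\in H^i(H)_A$ on which $T(F)$ acts by a character $\chi$.

Fix $s\in A$. Put $\varepsilon=\prod_{s'\in A-s}(1-e_{I-s'})$ and $W^b=\varepsilon H^b(H^s)$. The endomorphisms $e_{I-s'}$ act trivially on $U_{\{s\}}$, so the Hochschild--Serre spectral sequence has a direct summand
$$H^a(U_{\{s\}},W^b)\Longrightarrow\varepsilon H^{a+b}(H)=H^{a+b}(H)_A\oplus H^{a+b}(H)_{A-s}.$$
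The abutment vanishes in degrees less than $i$. For the first summand this is the choice of $i$, and for the second it follows from \eqref{retract} and induction. A finite $p$-group has nonzero invariants on every nonzero module over $k$. Hence $W^b=0$ for $b<i$, and restriction is an isomorphism
\begin{equation}\label{edge}
\varepsilon H^i(H)\cong(W^i)^{U_{\{s\}}}.
\end{equation}

Let $M_s\subseteq W^i$ be the $SL_2(F)$-module generated by the restriction of $v$, and let $L(m_s)$ be a simple quotient of it. The image of $v$ spans the highest weight line of $L(m_s)$. With Lemma \ref{small}(a), this gives
\begin{equation}\label{dom}
\chi(\alpha_s^\vee(x))=x^{m_s}\quad(x\in F^\times),\qquad d(m_s)\le3r.
\end{equation}
This holds for every $s\in A$.

Suppose that $A\ne I$. Write the sum of the positive coroots of $\Phi_A$ as $\sum_{s\in A}c_s\alpha_s^\vee$, and evaluate $\chi$ on this cocharacter. By \eqref{dom} and Lemma \ref{small}(b),
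$$\sum_sc_sm_s+\sum_j2\operatorname{ht}(\beta_j)p^{a_j}\equiv0\pmod{q-1}.$$
The left side is a nonempty sum of powers of $p$, and the number of terms is bounded in terms of the root system. For large $q$ this contradicts Lemma \ref{digits}(b), which proves (a).

Suppose that $A=I$. As cocharacters of $T$, the affine simple coroots satisfy a relation $\sum_sc_s\alpha_s^\vee=0$ with all $c_s$ positive integers. Thus $\sum c_sm_s\equiv0\pmod{q-1}$. For large $q$, Lemma \ref{digits}(b) forces every $m_s$ to be zero. Since $G$ is simply connected, $\chi$ is trivial. So $M_s$ is a quotient of $k[\mathbb P^1(F)]=k\oplus L(q-1)$. We may assume $d(q-1)=f(p-1)>3r$, and then $M_s$ is the trivial module.

For $1\le s\le r$, let $P_s\subseteq G(F[[t]])$ be the minimal parahoric subgroup of type $s$. It is the semidirect product of $H^s$ with a Levi subgroup generated by $T(F)$ and the image of $SL_2(F)$. The idempotents occurring in $\varepsilon$ extend to $P_s$, acting as the identity on the Levi subgroup. The Hochschild--Serre spectral sequence then identifies $\varepsilon H^i(P_s)$ with the invariants of the Levi subgroup in $W^i$. By \eqref{edge}, $v$ is the restriction of a class on $P_s$.

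Regard $v$ as a class on the Iwahori subgroup $T(F)\Gh$. Let $T_w$, for $w$ in the finite Weyl group, be the double coset operators on its cohomology. Since $v$ extends to $P_s$, we have $T_sv=qv=0$. For $w\ne1$, the operator $T_w$ is a nonempty product of the $T_s$, so $T_wv=0$. The double coset formula for the transfer to $G(F[[t]])$ now gives
$$\operatorname{res}\operatorname{cor}v=\sum_wT_wv=v\ne0.$$
Hence $H^i(G(F[[t]]))\ne0$, contrary to the hypothesis of (b).
\end{proof}

\section{The Action of $\Gamma$ on $\X$}\label{building}

Let $\X$ be the Bruhat--Tits building of $G(F((t^{-1})))$. It is contractible of dimension $r$. Let $c$ be the chamber whose stabilizer consists of the $g\in G(F[[t^{-1}]])$ with $g(\infty)\in TU^-(F)$. For $J\subseteq I$, let $c_J$ be the face of $c$ fixed by the parabolic subgroup $W_J$ of the affine Weyl group $W$. Thus $c_\emptyset=c$, and $c_I$ is the empty simplex.

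We use the Birkhoff decomposition in the following form (see \cite{abr}). The $\Gamma$-orbits of simplices are represented exactly once by the $wc_J$ with $w$ of minimal length in $wW_J$. For $J\neq I$, the stabilizer of $wc_J$ in $\Gamma$ is generated by the root subgroups of the positive real roots $\beta$ such that $w^{-1}\beta$ is negative or lies in $\Phi_J$.

\begin{prop}\label{discrete}
If $q$ is large, then $H^i(\Gamma)_I=0$ for $i<r$.
\end{prop}

\begin{proof}
Let $A\ne I$. By Lemma \ref{cube} and Proposition \ref{dominance}(a), $H_i(U_A,C_A)=0$ for $i<|A|$. The lowest nonzero homology group of $C_A$ has nonzero coinvariants under the $p$-group $U_A$. Hence the homology of $C_A$ is concentrated in degree $|A|$.

Let $D$ be the augmented chain complex of $\X$ over $k$, graded so that $wc_J$ has degree $r+1-|J|$. It is acyclic. Filter $D$ by the length of the minimal representative $w$. The bottom stage is $C_I$, because the stabilizer of $c_J$ is $U_J$.

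For $w\ne1$, put $A=\{s:w\alpha_s>0\}$, a proper subset of $I$. The element $w$ is minimal in $wW_J$ exactly when $J\subseteq A$. The stabilizer of $wc_A$ acts on the link of $wc_A$ through a surjection onto $wU_Aw^{-1}$, and the stabilizer of $wc_J$ is the preimage of $wU_Jw^{-1}$. So the summand of the associated graded complex belonging to $w$ is induced from $C_A$, shifted up by $r+1-|A|$. Its homology is concentrated in degree $r+1$.

The homology of $D/C_I$ is therefore concentrated in degree $r+1$, and that of $C_I$ in degree $r$. By Lemma \ref{cube}, $H_i(\Gamma)_I=0$ for $i<r$. Now dualize.
\end{proof}

\section{Rational Cohomology}\label{rational}

It remains to verify the hypothesis of Proposition \ref{dominance}(b). In Sections \ref{rational}--\ref{truncation} we work over $k$, and all modules are rational. The affine group scheme $\bG$, defined by $\bG(S)=G(S[[t]])$, is the inverse limit of the smooth connected jet groups of $G$.

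\begin{prop}\label{acyclic}
We have $H^j(\bG,k)=0$ for all $j>0$.
\end{prop}

\begin{proof}
Let $\Gm$ act by $t\mapsto at$. It suffices to show that $H^j(\bG\rtimes\Gm,\chi)=0$ for $j>0$ and every character $\chi$ of $\Gm$. Below, the cohomology of a line bundle on a functor is the derived limit over the affine schemes mapping to it.

{\em Step 1.} We replace $\bG$ by the ind-group $G[t]$. Write $\bG=\mathbf K\rtimes G$ and $G[t]=\mathbf K'\rtimes G$. Bounding degrees in a faithful representation writes $\mathbf K'$ as a union of closed subschemes $\mathbf K'_n$ of $\mathbf K$, stable under $G\times\Gm$.

For fixed $d$, the surjection $k[\mathbf K]_d\to k[\mathbf K'_n]_d$ of graded pieces is bijective for large $n$. Indeed, in big cell coordinates, a function of degree $d$ is a polynomial of degree at most $d$ in the coefficients of $t,\dots,t^d$. Take the point whose coordinates are the generic polynomials of degree $d$ without constant term, over the polynomial ring in their coefficients modulo the $(d+1)$st power of its ideal of the origin. This point detects every such function. Its coordinates are nilpotent, so it lies in some $\mathbf K'_n$.

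The cochain complexes of $\mathbf K$ and $\mathbf K'$ thus agree in each degree $d$. Hence $H^\bullet(\bG\rtimes\Gm,\chi)$ is the cohomology of $\chi$ on $B(G[t]\rtimes\Gm)$.

{\em Step 2.} Let $\mathrm{Gr}=G((t^{-1}))/G[[t^{-1}]]$. Since $G$ is simply connected, $\mathrm{Gr}$ is the union of its Schubert varieties, and these have $\RG(\cO)=k$ \cite{mathieu,faltings}. So pullback identifies the cohomology of $\chi$ on $B(G[t]\rtimes\Gm)$ with its cohomology on $(G[t]\rtimes\Gm)\backslash\mathrm{Gr}$. By uniformization \cite{ds}, this quotient is $\mathrm{Bun}/\Gm$, where $\mathrm{Bun}$ is the smooth stack of $G$-bundles on $\mathbb P^1$.

{\em Step 3.} The stack $\mathrm{Bun}$ is stratified by the smooth substacks $B\operatorname{Aut}(E_\mu)$, where $\mu$ runs over the dominant cocharacters of $T$ (see \cite{ramanathan}). The normal space to the stratum is $N=H^1(\mathbb P^1,\operatorname{ad}E_\mu)$. The group $\operatorname{Aut}(E_\mu)$ is the semidirect product of the centralizer $L_\mu$ of $\mu$ with a unipotent group, and the action of $\Gm$ lifts to $E_\mu$ so as to commute with $L_\mu$. The cocharacter $\mu$ acts with positive weights on the Lie algebra of the unipotent group and with negative weights on $N$.

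If $\mu\ne0$, then $\langle\theta,\mu\rangle\ge2$, because $\mu$ is in the coroot lattice. So $N\ne0$. The local cohomology sheaf of $\cO$ along the stratum has a filtration with quotients $\det N\otimes(\operatorname{Sym}^jN^*)^*$, on which $\mu$ has strictly negative weights. The cochains of the unipotent group have weights at most zero. Since $\mu$ is central in $L_\mu\times\Gm$ and acts trivially on $\chi$, the cohomology of $\chi$ with supports in this stratum vanishes.

Exhausting $\mathrm{Bun}$ by finite open unions of strata, we see that the cohomology of $\chi$ is that of the open stratum $B(G\times\Gm)$. This vanishes in positive degrees by Kempf's theorem \cite[II.4]{jantzen}.
\end{proof}

\section{Frobenius Kernels}\label{frobenius}

Fix a Weyl-invariant Euclidean norm on the characters of $T$ for which the long roots have norm $1$. Let $\eta$ be the least norm of a nonzero character. A $\bG$-module with no nonzero weight is trivial, since the root subgroups then act trivially and they generate each jet group.

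All complexes from now on are bounded below. Let $\bG_1$ be the Frobenius kernel of $\bG$. For a complex $X$, put $\Psi X=\RG(\bG_1,X)$, viewed as a complex of modules over $\bG/\bG_1\cong\bG$. Then $\RG(\bG,\Psi X)=\RG(\bG,X)$. We say that $X$ has {\em size at most $R$} if $H^j(X)=0$ for $j<0$ and the weights of $H^j(X)$ have norm at most $R+j$ for all $j$.

\begin{lemma}\label{size}
Suppose that $X$ has size at most $R$.

{\em (a)} The complex $\Psi X$ has size at most $R/p$.

{\em (b)} If the lowest nonzero cohomology of $\Psi X$ is in degree $j$, then its weights have norm at most $(R+j)/p$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $\bG$, with continuous dual $\mathfrak g^*$. Its weights are roots or zero. The spectral sequences below are obtained from those of the jet groups by passing to the direct limit.

(a) The May spectral sequence \cite[I.9]{jantzen} for $H^\bullet(\bG_1,M)$ starts with $M\otimes\Lambda(\mathfrak g^*)\otimes\operatorname{Sym}(\mathfrak g^{*(1)})$, where the symmetric generators have degree two. For $p=2$ it starts with $M\otimes\operatorname{Sym}(\mathfrak g^*)$, with generators of degree one. So the weights of $H^a(\bG_1,H^b(X))$ have norm at most $R+b+ap/2$. The identification $\bG/\bG_1\cong\bG$ divides weights by $p$, and (a) follows.

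(b) The enveloping algebra of $\mathfrak g$ is free over its $p$-center, and the quotient is the restricted enveloping algebra. This gives a $T$-equivariant spectral sequence
$$H^a(\bG_1,X)\otimes\Lambda^b(\mathfrak g^{*(1)})\Longrightarrow H^{a+b}(\mathfrak g,X).$$
Hence $H^j(\bG_1,X)\cong H^j(\mathfrak g,X)$ in the lowest degree $j$. By the Chevalley--Eilenberg complex, the weights of the latter have norm at most $R+j$. Now divide by $p$.
\end{proof}

\begin{prop}\label{connectivity}
Suppose that $X$ has size at most $R$ and $\RG(\bG,X)=0$. If $q>((R+n)/\eta)^{n+1}$, then $H^j(\Psi^fX)=0$ for $j\le n$.
\end{prop}

\begin{proof}
Suppose not. For $0\le a\le f$, let $j_a$ be the lowest degree in which $\Psi^aX$ has cohomology. Then $0\le j_0\le\dots\le j_f\le n$. Let $\omega_a$ be the largest norm of a weight of $H^{j_a}(\Psi^aX)$. This module has no invariants, because $\RG(\bG,\Psi^aX)=0$. So $\omega_a\ge\eta$.

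For $a\ge1$, Lemma \ref{size} gives $\omega_a\le(R+n)/p$. If $j_a=j_{a-1}$, the lowest cohomology of $\Psi^aX$ consists of the $\bG_1$-invariants in that of $\Psi^{a-1}X$, and so $\omega_a\le\omega_{a-1}/p$. Therefore, if one value occurs $N\ge1$ times among $j_1,\dots,j_f$, then $p^N\le(R+n)/\eta$. Some value occurs at least $f/(n+1)$ times. This contradicts the bound on $q$.
\end{proof}

\section{Truncation}\label{truncation}

A {\em bimodule} is a $\bG\times\bG$-module, and we call the two factors its first and second sides. Let $\cO=k[\bG]$, with $\bG\times\bG$ acting by left and right translation. Write $\RHom_i$ for derived homomorphisms with respect to side $i$.

A complex $Y$ of bimodules is {\em $R$-small} on side $i$ if the weights of its cohomology for that side have norm at most $R$. It is {\em $R$-orthogonal} on side $i$ if $\RHom_i(M,Y)=0$ for every finite dimensional module $M$ whose weights have norm at most $R$. We use two facts.

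\begin{enumerate}
\item[(i)] A complex that is $R$-small and $R$-orthogonal on the same side is acyclic. Otherwise some such $M$ would map nontrivially to its lowest cohomology.
\item[(ii)] If $Y$ is $R$-small and $Y'$ is $R$-orthogonal on the same side, then $\RG(\bG\times\bG,Y\otimes Y')=0$. Indeed, the hypercohomology spectral sequence, direct limits and composition series reduce this to the case where $Y$ is an external product of two simple modules.
\end{enumerate}

\begin{lemma}\label{truncate}
For $R\ge0$ there are exact triangles $\cO_R\to\cO\to\cO^R$ of complexes of bimodules with no cohomology in negative degrees. The complex $\cO_R$ is $R$-small on both sides, and $\cO^R$ is $R$-orthogonal on both sides. The triangles are compatible as $R$ grows, and $\varinjlim_RH^b(\cO^R)=0$ for all $b$.
\end{lemma}

\begin{proof}
The bimodules that are $R$-small on the second side form a localizing subcategory. Let $j^*$ be the exact quotient functor and $j_*$ its right adjoint \cite{gabriel}. Put $\cO^R=Rj_*j^*\cO$, and let $\cO_R$ be the fiber of $\cO\to\cO^R$. Neither has cohomology in negative degrees. Since $j^*\cO_R=0$, the complex $\cO_R$ is $R$-small on the second side.

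By adjunction, $\RHom(Y,\cO^R)=0$ whenever $Y$ is $R$-small on the second side. Taking $Y=L\boxtimes M$ with $L$ arbitrary shows that $\cO^R$ is $R$-orthogonal on the second side. The same vanishing gives unique maps $\cO^R\to\cO^{R'}$ under $\cO$ for $R\le R'$. Any class in $H^b(\cO^R)$ lies in a finite dimensional bimodule of cocycles, and the resulting map to $\cO^{R'}$ is zero for large $R'$. So the direct limit vanishes.

Now let $M$ be finite dimensional with weights of norm at most $R$. For either side, $\RHom_i(M,\cO)=M^*$, with the other side acting. Let $\nu$ be a character of norm greater than $R$, and take $\nu$-weight spaces on the first side. The $\nu$-weight spaces of $\cO$ and $\cO^R$ are then $R$-orthogonal on the second side, and hence so is that of $\cO_R$. By (i) it is acyclic. Thus $\cO_R$ is $R$-small on the first side.

Finally, $\RHom_1(M,\cO^R)$ is $R$-orthogonal on the second side. It is also $R$-small there, since $\RHom_1(M,\cO_R)$ and $M^*$ are. So it vanishes by (i).
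\end{proof}

\begin{theorem}\label{generic}
Let $V$ be a finite dimensional $\bG$-module and let $n\ge0$. Choose $R\ge\max(1,2n)$ bounding the norms of the weights of $V$. If $q\ge6$ and $q>((2R+n)/\eta)^{n+1}$, then
$$H^j(G(F[[t]]),V)\cong H^j(\bG,V^{(f)}),\qquad j\le n.$$
In particular, $H^j(G(F[[t]]))=0$ for $0<j\le n$.
\end{theorem}

\begin{proof}
Let $\sigma$ be the $q$-Frobenius of $\bG$. For a complex $Y$ of bimodules, let $\Lambda(Y)=\RG(\bG,Y)$, where $\bG$ acts through $g\mapsto(g,\sigma g)$. The kernel of $\sigma$ acts only through the first side, and $\cO$ is induced from the trivial module of the diagonal. So, with $\Psi$ applied on the first side,
\begin{equation}\label{lambda}
\Lambda(Y)=\RG(\bG\times\bG,\Psi^fY\otimes\cO).
\end{equation}
By Lang's theorem for the jet groups, $g\mapsto g\sigma(g)^{-1}$ identifies $\bG/G(F[[t]])$ with $\bG$. Put $V_1=V\boxtimes k$. Shapiro's lemma then gives
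$$\RG(G(F[[t]]),V)=\Lambda(V_1\otimes\cO).$$

{\em Step 1.} We show that $\Lambda(V_1\otimes\cO^R)$ has no cohomology in degrees at most $n$. For $R'\ge R$, let $Y$ be the fiber of $\cO^{R'}\to\cO^{2R'}$. It has no cohomology in negative degrees and is $R'$-orthogonal. It is also the cone of $\cO_{R'}\to\cO_{2R'}$, so it is $2R'$-small.

Put $Z=\Psi^f(V_1\otimes Y)$. This complex is $R'$-orthogonal on the second side. On the first side it has size at most $3R'/q\le R'/2$, by Lemma \ref{size}(a). Since $n\le R'/2$, the truncation $\tau_{\le n}Z$ is $R'$-small on the first side. By (ii), both $Z\otimes\cO_{R'}$ and $\tau_{\le n}Z\otimes\cO^{R'}$ have vanishing $\bG\times\bG$-cohomology. So \eqref{lambda} becomes
$$\Lambda(V_1\otimes Y)=\RG(\bG\times\bG,\tau_{>n}Z\otimes\cO^{R'}),$$
which has no cohomology in degrees at most $n$.

For $j\le n$, the map $H^j\Lambda(V_1\otimes\cO^{R'})\to H^j\Lambda(V_1\otimes\cO^{2R'})$ is therefore injective. Cohomology commutes with direct limits of modules, so by Lemma \ref{truncate} the limit of these groups over $R'=R,2R,4R,\dots$ is zero. This completes Step 1.

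{\em Step 2.} We compute $\Lambda(V_1\otimes\cO_R)$. Since $\cO^R$ is $R$-orthogonal on the first side,
$$\RG(\bG\times1,V_1\otimes\cO_R)=\RG(\bG\times1,V_1\otimes\cO)=V,$$
with the second side acting on $V$. The inclusion of these invariants is a map $k\boxtimes V\to V_1\otimes\cO_R$ that is injective on $H^0$. Let $X$ be its cone, regarded as a complex of modules for the first side.

The complex $X$ has size at most $2R$, and $\RG(\bG,X)=0$ by Proposition \ref{acyclic}. By Proposition \ref{connectivity} and \eqref{lambda}, $\Lambda(X)$ has no cohomology in degrees at most $n$. So in these degrees $\Lambda(V_1\otimes\cO_R)$ has the cohomology of $\Lambda(k\boxtimes V)=\RG(\bG,V^{(f)})$.

The two steps give the isomorphism. The last assertion follows by taking $V=k$ and applying Proposition \ref{acyclic}.
\end{proof}

\section{The Cohomology of Congruence Subgroups}\label{conclusion}

Choose $q_0$ so that for $q\ge q_0$, Propositions \ref{dominance} and \ref{discrete} hold and Theorem \ref{generic} applies with $V=k$ and $n=r$. This $q_0$ depends only on the root system. We assume $q\ge q_0$ throughout this section.

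\begin{prop}\label{sylow}
Restriction gives isomorphisms
$$H^i(\Gh)\cong\bigoplus_{J\ne I}H^i(U_J)_J\quad(i\le r),\qquad H^i(\Gamma)\cong\bigoplus_{J\ne I}H^i(U_J)_J\quad(i<r).$$
In particular, these groups are finite dimensional.
\end{prop}

\begin{proof}
By \eqref{decomp} and \eqref{retract}, we need only show that the summands indexed by $I$ vanish. For $\Gh$ this is Proposition \ref{dominance}(b) together with Theorem \ref{generic}. For $\Gamma$ it is Proposition \ref{discrete}.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a subgroup of $G(F[t])$ containing some $K^m$, with closure $\widehat H$ in $G(F[[t]])$. Let $M$ be a discrete $\widehat H$-module that is either finite of $p$-power order or finite dimensional over $k$. Then $H^i(\widehat H,M)\to H^i(H,M)$ is bijective for $i<r$ and injective for $i=r$. Moreover, $H^i(\widehat H,M)$ is finite, respectively finite dimensional, for $i\le r$.
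\end{theorem}

\begin{proof}
For $H=\Gamma$ and $M=k$, this follows from Proposition \ref{sylow} and \eqref{retract}. It then holds for the direct summand $\Fp$ of $k$. Since $\Gh$ is a pro-$p$ group, any $M$ has a finite filtration whose quotients are trivial modules $\Fp$ or $k$. The five lemma proves the theorem for $H=\Gamma$.

The index of $\Gamma$ in $G(F[t])$ is prime to $p$ and equals the index of $\Gh$ in $G(F[[t]])$. So each module for $G(F[[t]])$ is a direct summand of the module induced from its restriction to $\Gh$. Shapiro's lemma now gives the theorem for $H=G(F[t])$. For general $H$ we have $G(F[t])/H=G(F[[t]])/\widehat H$, and we apply Shapiro's lemma again.
\end{proof}

\begin{cor}
For each $m$ there is an $m'\ge m$ such that the restriction $H^i(K^m,\Fp)\to H^i(K^{m'},\Fp)$ is zero for $0<i<r$.
\end{cor}

\begin{proof}
The source is finite, and each of its classes is inflated from some quotient $K^m/K^{m'}$.
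\end{proof}

\begin{cor}\label{twisted}
Let $V$ be a finite dimensional rational $\bG$-module. If $q$ also satisfies the bounds of Theorem \ref{generic} for $V$ and $n=r-1$, then
$$H^i(G(F[t]),V)\cong H^i(\bG,V^{(f)}),\qquad i<r.$$
\end{cor}

\begin{proof}
Combine Theorems \ref{main} and \ref{generic}.
\end{proof}

For $K=K^1$, the comparison holds with integer coefficients.

\begin{cor}\label{integral}
For $0<i<r$, the group $H_i(K,\zz)$ is a finite $p$-group, and
$$H_i(K,\zz)\cong\varprojlim_mH_i(K/K^m,\zz).$$
\end{cor}

\begin{proof}
By Soul\'e's theorem \cite{soule}, a sector is a strict fundamental domain for $G(F[t])$ on $\X$. It follows that $K\backslash\X$ is a cone on the Tits building of $G(F)$, as in \cite[\S8]{kn1}. This quotient is contractible, and the stabilizers in $K$ are finite $p$-groups. So $H_i(K,\zz)$ is $p$-primary torsion for $i>0$. It is finitely generated for $i<r$, because $K$ is of type $F_{r-1}$ \cite{bkw}.

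We may therefore pass to the limit over $M=\zz/p^n$ in Theorem \ref{main}. This identifies $H^i(K,\mathbb Q_p/\zz_p)$ with $\varinjlim_mH^i(K/K^m,\mathbb Q_p/\zz_p)$. Now take Pontryagin duals.
\end{proof}

\noindent{\em Remarks.} 1. For $G=SL_n$ with $n\ge3$ and $i=1$, the inverse limit in Corollary \ref{integral} is $\mathfrak{sl}_n(F)$ by \cite[\S7]{kn1}. So for $q\ge q_0$, Knudson's conjecture is the first case of the corollary.

\medskip
\noindent 2. Wortman \cite{wortman} proved that $H^r(H,\Fp)$ is infinite for every residually $p$-finite subgroup $H$ of finite index in $G(F[t])$. This applies to each $K^m$. The continuous cohomology of its closure is finite in degree $r$, so the map of Theorem \ref{main} is not surjective in that degree.

\end{document}
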